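# Sharp growth of homogenization correctors at an interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heterogeneous media are glued along a flat layer, and the correctors of each medium grow at most like a modulus $\omega$. We prove that the corrector and the flux corrector of the glued medium grow at most like
$$\Omega(r)=\int_1^\infty\frac{r}{r+t}\,\frac{\omega(t)}{t}\,dt .$$
This rate is attained for every $\omega$ for which the integral converges. For every $\omega$ for which it diverges, the glued medium can fail to have a corrector. For power moduli, the result removes the logarithmic losses in the theorem of Josien and Raithel and improves its stochastic integrability.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$. A coefficient field is a measurable matrix field, possibly random and nonsymmetric, with $\xi\cdot a\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\lambda^{-1}|\xi|$. Repeated coordinate indices are summed, and $\langle f\rangle_B$ is the mean of $f$ over $B$. A function $f$ is *strictly sublinear* if $\langle|f-\langle f\rangle_{B_R}|^2\rangle_{B_R}=o(R^2)$ as $R\to\infty$.

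Let $a,a_+,a_-$ be coefficient fields with
$$a=a_\pm\quad\text{on }\{\pm x_1>1\}.$$
We assume that $a_\pm$ have constant, deterministic homogenized matrices $\bar a_\pm$ with the same ellipticity bounds. We also assume that they have correctors $\phi^\pm\in H^1_{\rm loc}$ and $\sigma^\pm\in L^2_{\rm loc}$:
$$\sigma^\pm_{ijk}=-\sigma^\pm_{jik},\qquad \partial_i\sigma^\pm_{ijk}=\big(\bar a_\pm e_k-a_\pm(e_k+\nabla\phi^\pm_k)\big)_j .\tag{1.1}$$
The same is assumed of the transposes $a_\pm^*,\bar a_\pm^*$, with correctors $\phi^{\pm*},\sigma^{\pm*}$. Write $\Phi_\pm=(\phi^\pm,\sigma^\pm,\phi^{\pm*},\sigma^{\pm*})$.

A *modulus* is a nondecreasing function $\omega$ on $[1,\infty)$ with $\omega(1)=1$ and $\omega(r)/r$ nonincreasing. Let $Q$ be the unit cube centred at $0$. For $p\in[2,\infty]$ and $K\ge1$, our hypothesis is
$$\Big\|\,\|\Phi_\pm(x+\cdot)-\Phi_\pm(y+\cdot)\|_{L^2(Q)}\Big\|_{L^p(\mathbb P)}\le K\omega(r)\quad\text{whenever } r\ge\max(1,|x-y|).\tag{H$_p$}$$
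No stationarity is assumed, and no relation between the two media.

Put $\bar a=\bar a_\pm$ on $\{\pm x_1>0\}$ and $\mathcal I=\{x_1=0\}$. The $\bar a$-harmonic coordinates are
$$P_k(x)=x_k+\frac{(\bar a_-)_{1k}-(\bar a_+)_{1k}}{(\bar a_+)_{11}}\max(x_1,0),\qquad P_\xi=\xi_kP_k .$$
As in [JR], a *generalized corrector* of $a$ is a pair $\Phi=(\phi,\sigma)$ such that, with $q_k=a\nabla(P_k+\phi_k)-\bar a\nabla P_k$,
$$\nabla\cdot q_k=0,\qquad-\Delta N_{jk}=(q_k)_j,\qquad\sigma_{ijk}=\partial_iN_{jk}-\partial_jN_{ik},$$
where $\phi,\nabla N\in H^1_{\rm loc}$ are strictly sublinear. The function $\partial_jN_{jk}$ is then harmonic and strictly sublinear, hence constant. Therefore
$$\partial_i\sigma_{ijk}=-(q_k)_j,\qquad\Delta\sigma_{ijk}=\partial_j(q_k)_i-\partial_i(q_k)_j.\tag{1.2}$$

### 1.2 Previously known results

To our knowledge, the best result at this level of generality is due to Josien and Raithel [JR, Theorem 1]. They assume (H$_p$) for every $p<\infty$, with $K=c_p$ and $\omega(r)=r^{1-\nu}$, where $0<\nu\le1$. They prove existence and uniqueness of $\Phi$. Their bounds on the $L^p(\mathbb P)$ norm of locally averaged increments at distance $r\ge2$ are as follows.

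| | $\phi$ in [JR] | $\sigma$ in [JR] | $\phi$ and $\sigma$ here |
|---|---|---|---|
| $\nu<1$ | $r^{1-\nu}$ | $r^{1-\nu}\ln r$ | $r^{1-\nu}$ |
| $\nu=1$ | $\ln r$ | $\ln^3r$ | $\ln r$ |

Their prefactor is $C(p)\,c_{2pd/\nu}^{\,1+d/\nu_0}$, for any $\nu_0<\nu$. They show that $\ln r$ is optimal for $\phi$ when $\nu=1$ and $d\ge3$, and they leave open the optimal rate for $\sigma$.

Their construction adapts the half-space construction of Fischer and Raithel [FR]. In terms of a modulus, the sufficient condition of [FR] reads $\sum_m m\,(2^{-m}\omega(2^m))^{1/3}<\infty$.

More is known under additional structure:

- Periodic media with commensurable or Diophantine periods are treated in [BLL, J].
- Independent Gaussian media are treated in [JR, Theorem 3].
- For periodic media with curved interfaces, Zhuge [Z] proves Lipschitz estimates and Senik [Se] proves operator error estimates.
- Dirichlet boundary layers under a spectral gap assumption are studied in [BFJR].

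These results do not apply under (H$_p$) alone.

### 1.3 New results

Define
$$\Omega(r)=\int_1^\infty\frac r{r+t}\frac{\omega(t)}t\,dt,\qquad\Theta(r)=\int_r^\infty\frac{\omega(t)}{t^2}\,dt .$$
Thus $\Omega(r)\simeq\int_1^r\omega(t)t^{-1}dt+r\Theta(r)$, the large-scale analogue of Zygmund's majorant for conjugate functions. Both quantities are finite exactly when
$$\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty,\tag{D}$$
and in that case $\Omega(r)/r\to0$. Write $\|X\|_{p,\infty}=\sup_{t>0}t\,\mathbb P(|X|>t)^{1/p}$, understood as the essential supremum if $p=\infty$.

**Theorem 1.** Assume (D), and assume (H$_p$) for one $p\in[2,\infty]$. Almost surely, $a$ has a generalized corrector $\Phi$. It is continuous and unique up to an additive constant.

Let $x,y\in\mathbb R^d$ and $r\ge\max(1,|x-y|)$. There are random variables $X,Y\ge0$ with
$$\|X\|_{p,\infty}\le CK\,\frac{\Omega(r)}r,\qquad\|Y\|_{p,\infty}\le CK\,\Theta(r),\qquad C=C(d,\lambda),$$
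such that almost surely
$$|\Phi(x)-\Phi(y)|\le r(e^X-1),\tag{1.3}$$
$$\big\langle|\Phi-\langle\Phi\rangle_{B_r(x)}|\big\rangle_{B_r(x)}\le r(e^Y-1).\tag{1.4}$$
Moreover, if $R\ge r$ and $u$ is $a$-harmonic in $B_R(x)$, then
$$\langle|\nabla u|^2\rangle_{B_r(x)}\le Ce^{Y}\langle|\nabla u|^2\rangle_{B_R(x)}.\tag{1.5}$$

For deterministic media, (1.3) gives $|\Phi(x)-\Phi(y)|=O(\Omega(r))$ uniformly in $x,y$. For example, $\omega=(1+\ln r)^{1/2}$ gives growth $\ln^{3/2}r$. For power moduli we also obtain moment bounds.

**Theorem 2.** Assume, as in [JR], that (H$_p$) holds for all $p<\infty$ with $K=c_p$ and $\omega(r)=r^{1-\nu}$. Then for $2\le p<\infty$ and $r\ge\max(1,|x-y|)$,
$$\|\Phi(x)-\Phi(y)\|_{L^p(\mathbb P)}\le C\begin{cases}c_{p+1}\,r^{1-\nu}+c_{(p+1)/\nu}^{1/\nu},&\nu<1,\\[2pt] c_{p+1}\ln(1+r),&\nu=1.\end{cases}$$
If $\nu=1$, the mean oscillation carries no logarithm:
$$\Big\|\big\langle|\Phi-\langle\Phi\rangle_{B_r(x)}|\big\rangle_{B_r(x)}\Big\|_{L^p(\mathbb P)}\le Cc_{p+1}.$$
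The constant $C=C(d,\lambda,\nu)$ does not depend on $p$.

By Minkowski's inequality, the same bounds hold for the locally averaged increments used in [JR]. The leading term is linear in the input constant. In particular, for $\nu=1$, Gaussian or stretched exponential moment bounds pass from $\Phi_\pm$ to $\Phi$ with the same exponent.

The next theorem shows that (D) cannot be weakened, and that (1.3) is attained, including its exponential form.

**Theorem 3.** There is $\kappa>0$ with the following property. For every $d\ge2$ and every modulus $\omega$, there are deterministic, smooth, symmetric fields $a,a_-$ with eigenvalues in $[\frac12,2]$ such that

- $a=a_+:=\mathrm{Id}$ on $\{x_1>0\}$ and $a=a_-$ on $\{x_1<0\}$;
- $\bar a_\pm=\mathrm{Id}$, and (H$_\infty$) holds with $K=1$.

These fields satisfy the following.

(a) If (D) holds, then for all $r\ge1$,
$$\phi_1(re_1)-\phi_1(0)=\sigma_{212}(re_1)-\sigma_{212}(0)=r\big(e^{\kappa\Omega(r)/r}-1\big)\ge\kappa\,\Omega(r).$$

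(b) If (D) fails, there is no strictly sublinear corrector $\phi_1$, and there is a nonconstant strictly sublinear $a$-harmonic function.

We also obtain a better convergence rate.

**Corollary 4.** Let $d\ge3$, and let the media be deterministic and satisfy (H$_\infty$) and (D). Let $f\in L^t$, with $t>d$, be supported in a unit ball. For $0<\varepsilon\le1$, the finite-energy solutions in $L^{2d/(d-2)}(\mathbb R^d)$ of
$$-\nabla\cdot a(\cdot/\varepsilon)\nabla u^\varepsilon=f=-\nabla\cdot\bar a\nabla\bar u$$
satisfy
$$\|u^\varepsilon-\bar u\|_{L^\infty}\le C(d,\lambda,t,K,\omega)\,\varepsilon\,\Omega(1/\varepsilon)\,\|f\|_{L^t}.$$

For power moduli this rate is $\varepsilon^\nu$ if $\nu<1$, and $\varepsilon\ln(1+1/\varepsilon)$ if $\nu=1$. The corresponding rates in [JR, Corollary 1] are $\varepsilon^\nu\ln(2+1/\varepsilon)$ and $\varepsilon\ln^3(2+1/\varepsilon)$, and they are stated for Hölder continuous $a$.

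### 1.4 Method

The proof in [JR] loses logarithms by estimating singular integrals in absolute value. We instead approximate $a$-harmonic functions by $\bar a$-harmonic ones, in a weak norm that controls both gradient and flux. The error is *linear* in the size of the given correctors. The errors are then summed over scales in the same way for $\phi$ and for $\sigma$.

Several ingredients have classical origins:

- The use of adjoint correctors is Tartar's method of oscillating test functions.
- Passing from a square-root energy error to a linear weak error follows Griso [Gr] and Suslina [Su].
- Deducing a layer estimate from the energy error follows Shen [Sh].
- The iteration is of the type developed in [AL, AS, AKM].
- Telescoping constructions of correctors appear in [FO, FR, JR].

We use standard elliptic estimates freely: those of Caccioppoli, Meyers, De Giorgi–Nash–Moser and Calderón–Zygmund (see [GT, GM]).

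## 2. A weak norm

Sections 2–4 are deterministic. Balls have a common, arbitrary centre $x$, and $y$ denotes the variable point. Unless stated otherwise, $C$ depends only on $d$ and $\lambda$. Solutions in a ball belong to $H^1$ of that ball. Set
$$\|F\|_R=\langle|F|^2\rangle_{B_R}^{1/2},\qquad\operatorname{osc}_Rf=R^{-1}\inf_c\langle|f-c|\rangle_{B_R}.$$

Fix a Meyers exponent $\mu=\mu(d,\lambda)>2$. Then fix $s\in(d,\infty)$ with $\frac12+\frac1\mu+\frac1s\le1$.

Call $g$ *admissible for $B_R$* if $g\in W^{1,s}(\mathbb R^d\setminus\mathcal I)$, $g=0$ outside $B_R$, and $R\langle|\nabla g|^s\rangle_{B_R}^{1/s}\le1$. Such a $g$ may jump across $\mathcal I$, and its gradient is taken separately on the two sides. Morrey's inequality on each half-space gives $|g|\le C$. For scalar or vector $F$, define
$$[F]_R=\sup\big\{|\langle F\cdot g\rangle_{B_R}|:\ g\text{ admissible for }B_R\big\}.$$
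Then, for $\rho\le R$,
$$[F]_R\le C\|F\|_R,\quad[\bar aF]_R\le C[F]_R,\quad[F]_\rho\le(R/\rho)^{d+1}[F]_R,\quad\operatorname{osc}_Ru\le C[\nabla u]_R.\tag{2.1}$$
The second inequality holds because test functions may jump. For the last one, take $|f|\le1$ and test with Bogovskii's solution $g\in W_0^{1,s}(B_R)$ of $\nabla\cdot g=f-\langle f\rangle_{B_R}$. It satisfies $\langle|\nabla g|^s\rangle_{B_R}\le C$.

If $u$ is harmonic in $B_R$ for some coefficient field, local boundedness and Caccioppoli's inequality give
$$\|\nabla u\|_{3R/4}\le C\operatorname{osc}_Ru\le C[\nabla u]_R.\tag{2.2}$$
In particular $[\nabla P_\xi]_R\simeq|\xi|$.

Define $\bar\nabla v$ by $\nabla v=(\bar\nabla v)_k\nabla P_k$. It is a fixed invertible linear function of $((\bar a\nabla v)_1,\partial_2v,\dots,\partial_dv)$. We use the classical regularity of flat transmission problems [JR, Lemma 2]: if $v$ is $\bar a$-harmonic in $B_R$, then $\bar\nabla v$ is continuous across $\mathcal I$, and
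$$\sup_{B_{R/2}\setminus\mathcal I}\big(|\bar\nabla v|+R|\nabla\bar\nabla v|\big)\le C\|\nabla v\|_{3R/4}\le C[\nabla v]_R.\tag{2.3}$$

**Lemma 5.** For $g\in L^2(\mathbb R^d;\mathbb R^d)$, let $Tg=\nabla v\in L^2$ solve $\nabla\cdot\bar a\nabla v=\nabla\cdot g$. Then $T$ is bounded on $L^t$ for $2\le t<\infty$. For compactly supported $g\in W^{1,s}(\mathbb R^d\setminus\mathcal I)$,
$$\|\nabla Tg\|_{L^s(\mathbb R^d\setminus\mathcal I)}\le C\|\nabla g\|_{L^s(\mathbb R^d\setminus\mathcal I)}.$$
The same holds for the operator $T^*$ associated with $\bar a^*$.

*Proof.* Let $g\in L^2\cap L^\infty$ and let $B$ be a ball. Split $g$ into $g_0=g1_{2B}$ and $g_j=g1_{2^{j+1}B\setminus2^jB}$ for $j\ge1$, with corresponding solutions $v_j$. The energy estimate gives $\langle|\nabla v_j|^2\rangle_{2^jB}\le C\|g\|_\infty^2$.

For $j\ge1$, $v_j$ is $\bar a$-harmonic in $2^jB$. By (2.3), $\bar\nabla v_j$ varies by at most $C2^{-j}\|g\|_\infty$ on $B$. Thus $g\mapsto\bar\nabla v$ is bounded from $L^2$ to $L^2$ and from $L^\infty$ to BMO. Interpolation gives the $L^t$ bound.

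For $j\ge2$, invariance under tangential translations gives $\partial_jTg=T\partial_jg$. This bounds all second derivatives of $v$ except $\partial_1^2v$. On each half-space, the equation expresses $\partial_1^2v$ through the others and $\nabla\cdot g$. ∎

**Lemma 6.** Let $u$ be $a$-harmonic in $B_R$ and let $F=(a-\bar a)\nabla u$. There is an $\bar a$-harmonic $v$ in $B_{R/2}$ with $[\nabla u-\nabla v]_{R/2}\le C[F]_R$.

*Proof.* Take $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$, with $|\nabla\eta|\le C/R$. Let $\nabla w=T(\eta F)$ and $v=u+w$. Then $v$ is $\bar a$-harmonic in $B_{R/2}$. If $g$ is admissible for $B_R$, then
$$\int g\cdot\nabla w=\int F\cdot\eta\,T^*g.$$
By Lemma 5, $\eta T^*g/C$ is admissible. Hence $[\nabla w]_R\le C[F]_R$. ∎

## 3. Approximation with a linear error

Subtract constants so that $\langle\Phi_\pm\rangle_{x+Q}=0$. This preserves (1.1). Put $M=|\Phi_+|+|\Phi_-|$. For integers $\ell\ge1$, define
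$$h_\ell=1_{\{|y_1|<3\ell\}}\Big(1+\frac M\ell\Big),\qquad\delta^\ell(R)=\frac{1+\|M\|_R}R+\|h_\ell\|_R^2,$$
and set
$$\delta(R)=\delta(x,R)=\min\Big\{1,\ \inf_\ell\delta^\ell(R)\Big\}.$$
Note that $\delta(R)=1$ for $R\le1$.

Given $\ell$, let $\Sigma=\{|y_1|<2\ell\}$. Let $\zeta=\zeta(y_1)\in[0,1]$ vanish for $|y_1|\le\ell$, equal $1$ outside $\Sigma$, and satisfy $|\nabla\zeta|\le1/\ell$. We write $\check\phi,\check\sigma,\check\phi^*,\check\sigma^*$ for the fields that equal the corresponding components of $\Phi_\pm$ on $\{\pm y_1>0\}$.

**Lemma 7.** Suppose $\delta:=\delta^\ell(R)\le1$ and $R/8\le\rho\le R$. Let $v$ be $\bar a$-harmonic in $B_\rho$, with $|\nabla v|+R|\nabla^2v|\le1$ off $\mathcal I$. There is an $a$-harmonic $\hat u$ in $B_\rho$ with
$$[\nabla\hat u-\nabla v]_\rho+\|1_\Sigma\nabla\hat u\|_{\rho/2}\le C\delta^{1/2}.$$

*Proof.* Put $\psi_k=\zeta\partial_kv$. These functions are Lipschitz, with $|\nabla\psi_k|\le C(1_\Sigma/\ell+1/R)$. Let $\tilde u=v+\check\phi_k\psi_k$. By (1.1),
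$$(a\nabla\tilde u)_j=(\bar a\nabla v)_j-\partial_i(\psi_k\check\sigma_{ijk})+G_j,$$
where
$$G_j=(1-\zeta)\big((a-\bar a)\nabla v\big)_j+\check\sigma_{ijk}\partial_i\psi_k+\check\phi_k(a\nabla\psi_k)_j .$$
The first two terms are divergence-free, the second by skew-symmetry. Also $|G|\le C(h_\ell+M/R)$.

Solve $\nabla\cdot a\nabla z=\nabla\cdot G$ with $z\in H_0^1(B_\rho)$. Then $\|\nabla z\|_\rho\le C\delta^{1/2}$, and $\hat u=\tilde u-z$ is $a$-harmonic.

The function $\check\phi_k\psi_k$ vanishes near $\mathcal I$. Integration by parts therefore gives $[\nabla(\check\phi_k\psi_k)]_\rho\le C\|M\|_R/R$. This proves the bound on the first term.

For the second term, note that on $\Sigma$
$$|\nabla\hat u|\le C\big(h_\ell+M/R+|\nabla\phi^+|+|\nabla\phi^-|\big)+|\nabla z|.$$
Take a cutoff $\chi$ that equals $1$ on $B_{R/2}\cap\Sigma$, is supported in $B_R\cap\{|y_1|<3\ell\}$, and has $|\nabla\chi|\le C(1/\ell+1/R)$. By (1.1), $\nabla\cdot a_\pm(e_k+\nabla\phi^\pm_k)=0$. Testing this equation with $\chi^2\phi_k^\pm$ gives
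$$\|\chi\nabla\phi^\pm\|_R\le C\big(\|\chi\|_R+\|M\nabla\chi\|_R\big)\le C\delta^{1/2}.$$
The bound on the second term follows. ∎

**Proposition 8.** Let $u$ be $a$-harmonic in $B_R$. There is an $\bar a$-harmonic $v$ in $B_{R/32}$ such that
$$[(a-\bar a)\nabla u]_{R/16}+[\nabla u-\nabla v]_{R/32}\le C\,\delta(R)\,[\nabla u]_R .$$

*Proof.* Put $F=(a-\bar a)\nabla u$. By Lemma 6, it suffices to bound $[F]_{R/16}$. Normalize $[\nabla u]_R=1$. By (2.2) and Meyers' estimate,
$$\langle|\nabla u|^\mu\rangle_{B_{R/2}}\le C.\tag{3.1}$$
This settles the case $\delta(R)=1$. It remains to prove $[F]_{R/16}\le C\delta$ for every $\ell$ with $\delta:=\delta^\ell(R)\le1$.

*Step 1: reduction to the energy in the layer.* On $\{|y_1|>1\}$, the transposed version of (1.1) gives
$$F_k=\nabla u\cdot(a^*-\bar a^*)e_k=-\nabla\check\phi^*_k\cdot a\nabla u-\partial_ju\,\partial_i\check\sigma^*_{ijk}.$$
Let $U=B_{R/2}\cap\{|y_1|>1\}$. For $\psi\in C_c^\infty(U)$ we obtain
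$$\int\psi F_k=\int\check\phi^*_k\,\nabla\psi\cdot a\nabla u+\int\check\sigma^*_{ijk}\,\partial_i\psi\,\partial_ju.\tag{3.2}$$
For the first term we tested the equation of $u$ with $\psi\check\phi_k^*$. For the second we used skew-symmetry, after approximating $u$ in $H^1$ by smooth functions. By (3.1) and the choice of $s$, identity (3.2) extends to $\psi\in W_0^{1,s}(U)$.

Let $R/16\le\rho\le R/2$, and let $g$ be admissible for $B_\rho$. Write $g=\zeta g+(1-\zeta)g$ and apply (3.2) to $\psi=\zeta g_k$. This yields
$$|\langle F\cdot g\rangle_{B_\rho}|\le C\big\langle M|\nabla u||\nabla g|+h_\ell1_\Sigma|\nabla u|\big\rangle_{B_\rho}.$$
By Hölder's inequality and (3.1),
$$[F]_\rho\le C\delta+C\delta^{1/2}\|1_\Sigma\nabla u\|_\rho.\tag{3.3}$$

*Step 2: the energy in the layer is $O(\delta)$.* By (3.1) and (3.3), $[F]_{R/2}\le C\delta^{1/2}$. Lemma 6 gives an $\bar a$-harmonic $v_0$ in $B_{R/4}$ with $[\nabla u-\nabla v_0]_{R/4}\le C\delta^{1/2}$. By (2.3), $|\nabla v_0|+R|\nabla^2v_0|\le C$ on $B_{R/8}\setminus\mathcal I$.

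Lemma 7 now gives an $a$-harmonic $\hat u$ in $B_{R/8}$ with
$$[\nabla u-\nabla\hat u]_{R/8}+\|1_\Sigma\nabla\hat u\|_{R/16}\le C\delta^{1/2}.$$
Since $u-\hat u$ is $a$-harmonic, (2.2) gives $\|\nabla u-\nabla\hat u\|_{R/16}\le C\delta^{1/2}$. Hence $\|1_\Sigma\nabla u\|_{R/16}\le C\delta^{1/2}$.

Inserting this into (3.3) with $\rho=R/16$ gives $[F]_{R/16}\le C\delta$. ∎

## 4. Construction of the correctors

For a number $b=b(d,\lambda)\ge64$ chosen below, and for $n\in\mathbb Z$, put
$$R_n=b^n,\qquad\delta_n=\delta(R_n),\qquad S_n=\sum_{j\ge n}\delta_j.$$
Throughout this section we assume $S_0<\infty$. Given $u$, let
$$E_n=\min_{\xi\in\mathbb R^d}[\nabla u-\nabla P_\xi]_{R_n},$$
and let $\xi_n$ be the minimizer of least Euclidean norm.

**Lemma 9.** If $u$ is $a$-harmonic in $B_{R_m}$ and $n\le m$, then
$$|\xi_{n-1}-\xi_n|\le CE_n,\qquad[\nabla u]_{R_n}\le Ce^{CS_n}[\nabla u]_{R_m},\tag{4.1}$$
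$$\sum_{j=n}^mE_j\le2E_m+CS_ne^{CS_n}[\nabla u]_{R_m}.\tag{4.2}$$

*Proof.* Let $v$ be given by Proposition 8 on $B_{R_n}$, and put $\xi=\bar\nabla v(x)$. Applying (2.3) to $v-P_{\xi_n}$ on $B_{R_n/32}$ gives
$$\sup_{B_{R_{n-1}}}|\nabla v-\nabla P_\xi|\le Cb^{-1}\big(E_n+\delta_n[\nabla u]_{R_n}\big).$$
By (2.1) it follows that
$$E_{n-1}\le Cb^{-1}E_n+Cb^{d+1}\delta_n[\nabla u]_{R_n},$$
with $C$ independent of $b$. Fix $b$ so that $Cb^{-1}\le\frac12$. Then
$$E_{n-1}\le\tfrac12E_n+C\delta_n[\nabla u]_{R_n}.\tag{4.3}$$
Next, by minimality of $\xi_{n-1}$ and (2.1), there is $C_1\ge1$ with
$$|\xi_{n-1}-\xi_n|\le C[\nabla P_{\xi_{n-1}-\xi_n}]_{R_{n-1}}\le 2C[\nabla u-\nabla P_{\xi_n}]_{R_{n-1}}\le C_1E_n.$$

The quantity $L_n=|\xi_n|+2C_1E_n$ is comparable to $[\nabla u]_{R_n}$. The last two displays give $L_{n-1}\le(1+C\delta_n)L_n$, which proves (4.1). Summing (4.3) and using (4.1) proves (4.2). ∎

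**Proposition 10.** A generalized corrector exists, and $Z=(\phi,\nabla N)$ is unique up to an additive constant. For all $n\in\mathbb Z$,
$$\operatorname{osc}_{R_n}Z\le CS_ne^{CS_n},\qquad\|\nabla Z\|_{R_n}\le Ce^{CS_n}.\tag{4.4}$$
There is $\alpha=\alpha(d,\lambda)\in(0,1)$ such that, for balls with any centre and $0<\rho\le R$,
$$\|\nabla Z\|_\rho\le C(R/\rho)^{1-\alpha}\big(1+\|\nabla Z\|_R\big).\tag{4.5}$$
In particular $Z$ is continuous.

*Proof.* Fix $k$. We write $A_n$ for a quantity of the form $CS_ne^{CS_n}$, where $C$ may change from line to line. Note that $A_n\to0$ as $n\to\infty$.

*Step 1: the corrector.* For large $m$, apply Lemma 7 to a fixed multiple of $P_k$, using the least $\ell$ with $\delta^\ell(R_m)\le2\delta_m$. This gives an $a$-harmonic $u^m$ in $B_{R_m}$ with $[\nabla u^m-\nabla P_k]_{R_m}\le C\delta_m^{1/2}$. For this function, $E_m+|\xi_m-e_k|\le C\delta_m^{1/2}$. By Lemma 9,
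$$[\nabla u^m-\nabla P_k]_{R_n}\le C\delta_m^{1/2}+A_n\qquad(n\le m).$$
By (2.2), after subtracting constants, a subsequence converges weakly in $H^1_{\rm loc}$. The limit $u$ is $a$-harmonic in $\mathbb R^d$ and satisfies $[\nabla u-\nabla P_k]_{R_n}\le A_n$.

Put $\phi_k=u-P_k$. By (2.1) and (2.2), $\phi_k$ satisfies both bounds in (4.4). These two bounds imply strict sublinearity: interpolate between the small $L^1$ oscillation and the Sobolev–Poincaré bound in an exponent larger than $2$.

The difference $w$ of two strictly sublinear correctors is $a$-harmonic. Caccioppoli's inequality gives $\|\nabla w\|_R\to0$. Letting $m\to\infty$ in (4.1) shows that $w$ is constant.

*Step 2: the flux.* From now on $E_n$ and $\xi_n$ refer to $u$. We have $E_m\to0$ and $\xi_m\to e_k$. Letting $m\to\infty$ in Lemma 9 gives
$$|\xi_n-e_k|+\sum_{j\ge n}E_j\le A_n.$$
Write $q=q_k$ and $\bar q_n=\bar a\nabla P_{\xi_n-e_k}$. The field $\bar q_n$ is constant on each half-space, and
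$$q-\bar q_n=(a-\bar a)\nabla u+\bar a(\nabla u-\nabla P_{\xi_n}).$$
Set $\gamma_n=E_n+[q-\bar q_n]_{R_n}$. Proposition 8 on $B_{R_{n+1}}$ and (2.1) give $\gamma_n\le CE_n+C\delta_{n+1}e^{CS_n}$. Therefore
$$\|\bar q_n\|_{L^\infty}+\sum_{j\ge n}\gamma_j\le A_n,\qquad\|\bar q_{n+1}-\bar q_n\|_{L^\infty}\le C\gamma_{n+1}.\tag{4.6}$$

*Step 3: the potential.* Let $\Gamma$ be the fundamental solution of $-\Delta$. Take $\eta_n\in C_c^\infty(B_{R_n})$ equal to $1$ on $B_{R_n/2}$, with $|\nabla\eta_n|\le C/R_n$. For $f\in L^2(B_{R_n})$ we claim that
$$\big\langle|\nabla\Gamma*(\eta_nf)|\big\rangle_{B_{R_n}}\le CR_n[f]_{R_n}.\tag{4.7}$$
Indeed, if $|G|\le1_{B_{R_n}}$, then $\int G\cdot\nabla\Gamma*(\eta_nf)=-\int f\eta_nH$, where $H=\partial_i\Gamma*G_i$. We have $|H|\le CR_n$. The Calderón–Zygmund inequality gives $\|\nabla H\|_{L^s}\le C|B_{R_n}|^{1/s}$. So $\eta_nH/(CR_n)$ is admissible, which proves (4.7).

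Define the vector field
$$N^n=\Gamma*\big(\eta_n(q-\bar q_n)\big)-\tfrac12y_1^2\,\bar q_n .$$
The function $\frac12y_1^2\bar q_n$ is $C^{1,1}$. Its Laplacian is $\bar q_n$, and its Hessian is bounded by $\|\bar q_n\|_{L^\infty}$. Hence $-\Delta N^n=q$ in $B_{R_n/2}$. By (4.6), (4.7) and the $L^2$ estimate for $\nabla^2\Gamma$,
$$\operatorname{osc}_{R_n}\nabla N^n\le A_n,\qquad\|\nabla^2N^n\|_{R_n}\le Ce^{CS_n},$$
$$\operatorname{osc}_{R_n}\nabla(N^{n+1}-N^n)\le C(\gamma_n+\gamma_{n+1}).$$
The difference $N^{n+1}-N^n$ is harmonic in $B_{R_n/2}$, so
$$\sup_{B_{R_n/4}}|\nabla^2(N^{n+1}-N^n)|\le C(\gamma_n+\gamma_{n+1}).$$
By (4.6) these bounds are summable. Thus, modulo affine functions, $N^n$ converges in $H^2_{\rm loc}$ to a solution $N=(N_{jk})_j$ of $-\Delta N=q$. Moreover $|\nabla^2(N-N^{n+1})|\le A_n$ on $B_{R_n}$.

This proves (4.4) for $\nabla N$, and hence its strict sublinearity. Uniqueness of $\nabla N$ up to a constant follows from Liouville's theorem.

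*Step 4: small scales.* The De Giorgi–Nash estimate gives $\|\nabla u\|_\rho\le C(R/\rho)^{1-\alpha}\|\nabla u\|_R$. Hence $\|\nabla\phi_k\|_\rho+\|q\|_\rho$ is bounded by the right side of (4.5).

Put $\rho_j=2^{-j}R$ and $V_j=\Gamma*(q1_{B_{\rho_j}})$, and write
$$N=(N-V_0)+\sum_{0\le j<J}(V_j-V_{j+1})+V_J.$$
The first term is harmonic in $B_R$, and $V_j-V_{j+1}$ is harmonic in $B_{\rho_{j+1}}$. Quadratic means of harmonic functions increase with the radius. Therefore
$$\|\nabla^2N\|_{\rho_J}\le\|\nabla^2N\|_R+C\sum_{j=0}^J\|q\|_{\rho_j}.$$
Summing the geometric series proves (4.5). Continuity follows from Morrey's criterion. ∎

## 5. Proofs of Theorems 1 and 2

**Lemma 11.** Under (H$_p$), for all $x$ and all $R\ge1$,
$$\|\delta(x,R)\|_{p,\infty}\le CK\omega(R)/R.$$

*Proof.* By Jensen's inequality,
$$\int_{y+Q}|\Phi_\pm-\langle\Phi_\pm\rangle_{x+Q}|^2\le\int_{2Q}\int_Q|\Phi_\pm(y+z)-\Phi_\pm(x+z'+z)|^2\,dz\,dz'.$$
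Minkowski's inequality in $L^{p/2}(\mathbb P)$ then gives $\|\int_{y+Q}M^2\|_{L^{p/2}(\mathbb P)}\le CK^2\omega(R)^2$ for $|y-x|\le CR$.

Put $Y_0=\|M\|_R$ and, for $\ell\ge1$,
$$Y_\ell^2=\frac1{\ell R^{d-1}}\int_{B_R\cap\{|y_1|<3\ell\}}M^2 .$$
Covering the domains of integration by unit cubes gives $\|Y_\ell\|_{L^p(\mathbb P)}\le CK\omega(R)$ for every $\ell\ge0$. Also
$$R\,\delta^\ell(R)\le1+Y_0+C\big(\ell+Y_\ell^2/\ell\big).$$

We choose the layer width according to the level of the tail. Given $t\ge1$, take $\ell=\lceil t\rceil$. If $Y_0\le t$ and $Y_\ell\le t$, then $R\delta(R)\le Ct$. For $p<\infty$ it follows that
$$\mathbb P\big(R\delta(R)>Ct\big)\le2\big(CK\omega(R)/t\big)^p.$$
This inequality is trivial for $t<1$. For $p=\infty$, take $t=CK\omega(R)$. ∎

For $p\ge2$, the quantity $\|\cdot\|_{p,\infty}$ is within a factor $2$ of a norm. Hence $\|\sum X_n\|_{p,\infty}\le2\sum\|X_n\|_{p,\infty}$. For $r\ge1$, define
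$$W(x,r)=\sum_{n\in\mathbb Z}\min(R_n,r)\,\delta_n(x).$$
Lemma 11 and comparison of sums with integrals give
$$\|S_n(x)\|_{p,\infty}\le CK\Theta(R_n)\quad(n\ge0),\qquad\|W(x,r)\|_{p,\infty}\le CK\Omega(r).\tag{5.1}$$
In the second bound, the terms with $n<0$ contribute at most $1$, while $\Omega(r)\ge\ln2$.

**Proof of Theorem 1.** For each $x$, (5.1) shows that $S_0(x)<\infty$ almost surely, so Proposition 10 applies. By uniqueness, the resulting $Z$ does not depend on the centre, up to constants. Uniqueness also shows that the whole approximating sequences converge after normalization, so the increments of $Z$ are measurable.

Let $m$ be the least integer with $R_m\ge r$, and put $Y=CS_m(x)$ with $C$ large. Estimate (1.4) follows from (4.4) and the inequality $te^t\le e^{2t}-1$ for $t\ge0$. Estimate (1.5) is trivial if $R<R_{m+1}$. Otherwise it follows from (2.2) and (4.1).

For (1.3), define
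$$O(x)=\sum_{n\le m+1}R_n\operatorname{osc}_{R_n}Z,$$
with balls centred at $x$. Telescoping the means of $Z$ and using $B_{R_m}(y)\subset B_{R_{m+1}}(x)$, we get
$$|Z(x)-Z(y)|\le C\big(O(x)+O(y)\big).\tag{5.2}$$

Let $n_*=n_*(x)$ be the least integer with $S_{n_*}\le1$, and put $r_*=R_{n_*}$ and $W=W(x,r)$. By (4.4) and an exchange of sums,
$$\sum_{n_*\le n\le m+1}R_n\operatorname{osc}_{R_n}Z\le C\sum_{n\le m+1}R_nS_n\le CW.\tag{5.3}$$
For any integer $j$, Poincaré's inequality, (4.5) and (4.4) give
$$\sum_{n\le j}R_n\operatorname{osc}_{R_n}Z\le Ce^{CS_j}\sum_{n\le j}R_n^\alpha R_j^{1-\alpha}\le CR_je^{CS_j}.\tag{5.4}$$

Choose $j=\min(n_*,m+1)$. Since $S_{j-1}>1$ and $R_{j-1}\le br$,
$$R_j\le b^2\min(R_{j-1},r)\,S_{j-1}\le b^2W.$$
Also $S_j\le1+S_{m+1}\le1+W/r$. Thus (5.3) and (5.4) give $O(x)\le CWe^{CW/r}$.

By (5.2), estimate (1.3) holds with $X=C\big(W(x,r)+W(y,r)\big)/r$. The bounds on $X$ and $Y$ follow from (5.1). ∎

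**Proof of Theorem 2.** Constants may now depend on $\nu$. Taking $j=n_*$ in (5.4), and using (5.3) and (4.4), we get
$$O(x)\le C\big(W(x,r)+r_*(x)\big),\qquad R_m\operatorname{osc}_{R_m}Z\le C\big(rS_m+r_*\big).\tag{5.5}$$
Here $\Theta(r)=r^{-\nu}/\nu$. Moreover $\Omega(r)\le\pi r^{1-\nu}/\sin(\pi\nu)$ if $\nu<1$, and $\Omega(r)=\ln(1+r)$ if $\nu=1$.

Apply (5.1) with the exponent $p_1=(p+1)/\nu$. For $n\ge0$,
$$\mathbb P(r_*>R_n)=\mathbb P(S_n>1)\le(Cc_{p_1})^{p_1}R_n^{-(p+1)}.$$
Hence $\|r_*\|_{p+1,\infty}\le Cc_{p_1}^{1/\nu}$. Bound $W$ and $S_m$ by (5.1) with the exponent $p+1$. Finally, every random variable $V$ satisfies
$$\|V\|_{L^p(\mathbb P)}\le(p+1)^{1/p}\|V\|_{p+1,\infty}\le2\|V\|_{p+1,\infty}.$$
Both assertions now follow from (5.2) and (5.5). ∎

## 6. Sharpness: proof of Theorem 3

We first work in $\mathbb R^2=\mathbb C$. As in Meyers' classical example, we pull back the Laplacian by quasiconformal maps.

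For an orientation-preserving diffeomorphism $U=U_1+iU_2$, put
$$A[U]=\det DU\,(DU^{T}DU)^{-1}.$$
A function $u$ is $A[U]$-harmonic exactly when $u\circ U^{-1}$ is harmonic. Composing $U$ on the left with a conformal map does not change $A[U]$. Moreover
$$A[U]\nabla U_1=(\partial_2U_2,-\partial_1U_2),\qquad A[U]\nabla U_2=(-\partial_2U_1,\partial_1U_1).$$
It follows that
$$\phi=U-\mathrm{id},\qquad\sigma_{121}=-\sigma_{211}=\phi_2,\qquad\sigma_{212}=-\sigma_{122}=\phi_1\tag{6.1}$$
satisfy both identities in (1.2) for $A[U]$, with homogenized matrix $\mathrm{Id}$.

For $d>2$ we use the field $\operatorname{diag}(A[U],\mathrm{Id}_{d-2})$ and set all other components of $\phi,\sigma$ to zero. The identities (1.2) remain valid.

**Step 1: two maps.** Start from the rational functions
$$m_+(w)=-1+\frac1{1+w},\qquad m_-(w)=-1+\frac1{w-1}+\frac2{(w-1)^2}.$$
Modify $m_\pm$ inside the disc $\{|w\pm1|<\frac14\}$ so that it becomes smooth on $\mathbb C$. Both functions vanish at $0$, and both equal $-1+w^{-1}+O(|w|^{-2})$ at infinity. With $m_0=m_+-m_-$, we therefore have
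$$|w||Dm_\pm|+|w|^2|D^2m_\pm|\le C\min(|w|,|w|^{-1}),\tag{6.2}$$
$$|m_0|+|w||Dm_0|\le C\min(|w|,|w|^{-2}).\tag{6.3}$$

For a small absolute constant $\kappa>0$, define
$$G_\pm(z)=\kappa\int_1^\infty m_\pm(z/t)\,\frac{\omega(t)}{t^2}\,dt,\qquad F_\pm(z)=z\,e^{G_\pm(z)}.$$
The integrals converge because $|m_\pm(w)|\le C|w|$ and $\omega(t)\le t$. The maps $F_\pm$ are smooth. They are holomorphic near $0$, with $F_\pm'(0)=1$. They are also holomorphic outside the sector $\{|\arg(\mp z)|\le\pi/6\}$.

In the coordinate $z=e^\tau$, the map $F_\pm$ becomes $f_\pm(\tau)=\tau+g_\pm(\tau)$, where $g_\pm(\tau)=G_\pm(e^\tau)$. By (6.2) and $\omega(t)\le t$,
$$|Dg_\pm|+|D^2g_\pm|\le C\kappa.\tag{6.4}$$
For small $\kappa$, each $f_\pm$ is thus a diffeomorphism of $\mathbb C$ that commutes with translation by $2\pi i$. Hence $F_\pm$ is an orientation-preserving diffeomorphism of $\mathbb C$, and $A[F_\pm]=\mathrm{Id}+O(\kappa)$.

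**Step 2: the transition map has modulus $\omega$.** Extend $\omega$ by $\omega(t)=t$ on $(0,1)$. Let $\rho=|z|=|e^\tau|$. By (6.3),
$$|g_+-g_-|+|D(g_+-g_-)|\le C\kappa\int_0^\infty\min\Big(\frac\rho t,\frac{t^2}{\rho^2}\Big)\frac{\omega(t)}{t^2}\,dt\le C\kappa\frac{\omega(\rho)}\rho .$$
Here we used $\omega(t)\le\omega(\rho)$ for $t\le\rho$, and $\omega(t)/t\le\omega(\rho)/\rho$ for $t\ge\rho$.

Put $\psi=f_-^{-1}\circ f_+$. Then $|\psi(\tau)-\tau|\le2|g_+(\tau)-g_-(\tau)|$ and $D\psi=Df_-(\psi)^{-1}Df_+$. With (6.4), these give
$$|\psi(\tau)-\tau|+|D\psi(\tau)-\mathrm{Id}|\le C\kappa\,\omega(\rho)/\rho\le C\kappa.$$
The map $\Psi=F_-^{-1}\circ F_+$ equals $ze^{\psi(\tau)-\tau}$. Therefore
$$|\Psi(z)-z|\le C\kappa\,\omega(|z|),\qquad|D\Psi(z)-\mathrm{Id}|\le C\kappa\,\omega(|z|)/|z|.\tag{6.5}$$
For $|z-z'|\le r$ and $r\ge1$, it follows that
$$|(\Psi-\mathrm{id})(z)-(\Psi-\mathrm{id})(z')|\le C\kappa\,\omega(r).\tag{6.6}$$
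Indeed, if $|z|\le2r$, use the first bound in (6.5). Otherwise, integrate the second bound along the segment, which stays outside $B_r(0)$.

**Step 3: the media.** Set
$$a=A[F_+],\qquad a_+=\mathrm{Id},\qquad a_-=A[\Psi].$$
These fields are smooth, symmetric and equal to $\mathrm{Id}+O(\kappa)$.

On the right half-plane $F_+$ is holomorphic, so $a=a_+$ there. The map $\Psi$ changes arguments by at most $C\kappa$. It therefore sends the left half-plane into the region where $F_-$ is holomorphic. Since $F_+=F_-\circ\Psi$, we have $a=a_-$ on the left half-plane.

Take $\Phi_+=0$, and define $\Phi_-$ by (6.1) with $U=\Psi$. The adjoint correctors are the same, by symmetry. By (6.6), (H$_\infty$) holds with $K=1$ when $\kappa$ is small.

**Step 4: proof of (a).** Assume (D). By dominated convergence, $G_+(z)\to-\kappa\Theta(1)$ as $|z|\to\infty$. Thus $U=e^{\kappa\Theta(1)}F_+$ satisfies $A[U]=a$ and $U(z)-z=o(|z|)$.

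By uniqueness, $U-\mathrm{id}$ is the corrector $\phi$ of $a$. The field $\sigma$ in (6.1) is strictly sublinear and solves the Poisson equation in (1.2). By Liouville's theorem it is the flux corrector of $a$, up to a constant. On the positive real axis $m_+$ was not modified, so
$$U(r)=r\exp\Big(\kappa\int_1^\infty\frac t{t+r}\frac{\omega(t)}{t^2}\,dt\Big)=r\,e^{\kappa\Omega(r)/r}.$$
Since $U(0)=0$, this proves (a).

The same identification applies to $a_-$ glued to itself. It shows that $\sigma^-$ comes from a potential $N$ as in Section 1.1. For power moduli, the examples therefore satisfy exactly the hypotheses of [JR].

**Step 5: proof of (b).** Assume that (D) fails. We have $|m_+(w)|\le C|w|$ and $|m_+(w)+1|\le C/|w|$. Splitting the integral at $t=|z|$ gives
$$G_+(z)=-\kappa\int_1^{|z|}\frac{\omega(t)}{t^2}\,dt+O(\kappa)\qquad(|z|\ge1).$$
Hence $F_+(z)=o(|z|)$, and $|F_+(z)|\ge c|z|^{1-\kappa}$ for $|z|\ge1$. In particular, $\operatorname{Re}F_+$ is a nonconstant, strictly sublinear $a$-harmonic function.

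Suppose that $u=x_1+\phi_1$ is $a$-harmonic, with $\phi_1$ strictly sublinear. By local boundedness, $|u|\le C(1+|x|)$.

For $j\ge3$, the field $a$ does not depend on $x_j$, so $\partial_ju$ is $a$-harmonic. It is bounded, by Caccioppoli's inequality and local boundedness. By the De Giorgi–Nash estimate it is constant. Thus $u=u_0(z)+\sum_{j\ge3}\beta_jx_j$, where $z=x_1+ix_2$.

The function $u_0\circ F_+^{-1}$ is harmonic and grows at most like $|w|^{1/(1-\kappa)}$. Since $\kappa<\frac12$, it is affine. Therefore $u_0(z)=o(|z|)$, and
$$\phi_1=-x_1+\sum_{j\ge3}\beta_jx_j+o(|x|).$$
This contradicts strict sublinearity. ∎

## 7. Proof of Corollary 4

Constants may now depend on $t$, $K$ and $\omega$. Normalize $\|f\|_{L^t}=1$, let $f$ be supported in $B_1(x_0)$, and put $\varrho(x)=1+|x-x_0|$.

Choose the additive constant in $\Phi$ so that $\Phi^\varepsilon=\varepsilon\Phi(\cdot/\varepsilon)$ vanishes at $x_0$. The function $\Omega$ is nondecreasing, and $\Omega(r)/r$ is nonincreasing. So (1.3) gives
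$$|\Phi^\varepsilon|\le C\varepsilon\,\Omega(\varrho/\varepsilon)\le C\varepsilon\,\Omega(1/\varepsilon)\,\varrho.\tag{7.1}$$

Let $V=\bar\nabla\bar u$. For $j\ge2$ we have $\nabla\partial_j\bar u=-T(fe_j)$, which is bounded in $L^t$ by Lemma 5. This controls the tangential derivatives of $\bar a\nabla\bar u$. The equation then controls $\partial_1(\bar a\nabla\bar u)_1$. Hence $\|\nabla V\|_{L^t}\le C$. Together with the energy bound $\|V\|_{L^2}\le C$, this gives $\|V\|_{L^\infty}\le C$.

The Green function of a scalar uniformly elliptic operator is bounded by $C|x-y|^{2-d}$ [GW]. Thus $|\bar u|\le C\varrho^{2-d}$ outside $B_2(x_0)$. By (2.2) and (2.3), $|V|+\varrho|\nabla V|\le C\varrho^{1-d}$ outside $B_4(x_0)$. Since $d\ge3$, we conclude that
$$\varrho|V|\le C\varrho^{2-d}\ \text{ in }\mathbb R^d,\qquad\|\varrho\nabla V\|_{L^2}+\|\varrho\nabla V\|_{L^t}\le C.\tag{7.2}$$

Following [J], consider $w=u^\varepsilon-\bar u-\phi_k^\varepsilon V_k$. By (1.2) and skew-symmetry,
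$$-\nabla\cdot a(\cdot/\varepsilon)\nabla w=\nabla\cdot G,\qquad G_j=\phi_k^\varepsilon\big(a(\cdot/\varepsilon)\nabla V_k\big)_j+\sigma^\varepsilon_{ijk}\partial_iV_k.$$
By (7.1) and (7.2), $w\in L^{2d/(d-2)}$ and
$$\|G\|_{L^2}+\|G\|_{L^t}+\|\phi_k^\varepsilon V_k\|_{L^\infty}\le C\varepsilon\,\Omega(1/\varepsilon).$$

An entire solution of the homogeneous equation that lies in $L^{2d/(d-2)}$ vanishes, by local boundedness. So $w$ is the finite-energy solution, and $\|w\|_{L^{2d/(d-2)}}\le C\|G\|_{L^2}$. The local boundedness estimate on unit balls [GT, Theorem 8.17] now gives
$$\|w\|_{L^\infty}\le C\big(\|G\|_{L^2}+\|G\|_{L^t}\big)\le C\varepsilon\,\Omega(1/\varepsilon).$$
Since $u^\varepsilon-\bar u=w+\phi_k^\varepsilon V_k$, the corollary follows. ∎

## References

[AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.

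[AL] M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

[AS] S. Armstrong, Z. Shen, Lipschitz estimates in almost-periodic homogenization, *Comm. Pure Appl. Math.* 69 (2016).

[BFJR] P. Bella, J. Fischer, M. Josien, C. Raithel, Boundary layer estimates in stochastic homogenization, arXiv:2403.12911; Regularity theorems for random elliptic operators on domains, arXiv:2604.01209.

[BLL] X. Blanc, C. Le Bris, P.-L. Lions, Local profiles for elliptic problems at different scales: defects in, and interfaces between periodic structures, *Comm. PDE* 40 (2015).

[FO] J. Fischer, F. Otto, A higher-order large-scale regularity theory for random elliptic operators, *Comm. PDE* 41 (2016).

[FR] J. Fischer, C. Raithel, Liouville principles and a large-scale regularity theory for random elliptic operators on the half-space, *SIAM J. Math. Anal.* 49 (2017).

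[GM] M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[Gr] G. Griso, Interior error estimate for periodic homogenization, *Anal. Appl.* 4 (2006).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GW] M. Grüter, K.-O. Widman, The Green function for uniformly elliptic equations, *Manuscripta Math.* 37 (1982).

[J] M. Josien, Some quantitative homogenization results in a simple case of interface, *Comm. PDE* 44 (2019).

[JR] M. Josien, C. Raithel, Quantitative homogenization for the case of an interface between two heterogeneous media, arXiv:1912.00724.

[Se] N. N. Senik, Homogenization for piecewise locally periodic problems on a domain, arXiv:2611.38763.

[Sh] Z. Shen, Boundary estimates in elliptic homogenization, arXiv:1505.00694.

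[Su] T. A. Suslina, Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates, *Mathematika* 59 (2013).

[Z] J. Zhuge, Regularity of a transmission problem and periodic homogenization, arXiv:2008.06797.
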